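\documentclass[11pt]{article}
\usepackage{mathptmx,amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{ques}{Question}
\theoremstyle{definition}
\newtheorem{Ex}[thm]{Example}

\DeclareMathOperator{\Sub}{Sub}
\DeclareMathOperator{\D}{D}
\DeclareMathOperator{\Farb}{F}
\DeclareMathOperator{\dl}{dl}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\lcm}{lcm}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\ncl}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\nsub}{\trianglelefteq}

\begin{document}
\title{\textbf{Polynomial Subgroup Separability Characterizes\\ Virtually Nilpotent Groups}}
\author{Claude}
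\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Der\'e and Pengitore introduced a function that quantifies subgroup separability and showed that it is polynomially bounded for virtually nilpotent groups. We prove the converse for all finitely generated groups. The same conclusion follows from a bound $\exp(n^\beta)$ with $\beta<1/2$ if the finite quotients involve only finitely many simple groups of Lie type, and Babai's conjecture implies a gap of this shape for all groups. For linear groups and elementary amenable groups the function is either polynomially bounded or at least exponential, and for virtually polycyclic groups that are not virtually nilpotent it is exactly exponential. We also decide when a fixed subgroup of a virtually polycyclic group can be separated in quotients of polynomial or polylogarithmic order.
\end{abstract}

\section{Introduction}

A subgroup $H$ of a group $G$ is \emph{separable} if each element outside $H$ stays outside the image of $H$ in some finite quotient of $G$. When all finitely generated subgroups are separable, $G$ is \emph{subgroup separable}. Polycyclic groups, free groups and surface groups are classical examples.

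The effective theory, begun by Bou-Rabee \cite{BR} for the trivial subgroup, asks how large these quotients must be. Der\'e and Pengitore \cite{DP} defined two functions for a group $G$ with a finite generating subset $S$. The first, $\Farb_{G,H,S}(n)$, is the order of the quotients needed to separate a fixed subgroup $H$ from elements of length at most $n$. The second, $\Sub_{G,S}(n)$, also lets $H$ vary over the subgroups generated by elements of length at most $n$, and is therefore an invariant of $G$ alone.

Most earlier work concerns the first function. It is polylogarithmic in virtually nilpotent groups \cite{DP}, where the exact exponent for $H=1$ was recently found in \cite{DMV}. Among linear groups, a polylogarithmic bound for $H=1$ forces virtual nilpotence \cite{BM}. Polynomial bounds are far less restrictive, since they hold for all finitely generated subgroups of free groups and surface groups \cite{LMP}. For the second function, the main theorem of \cite{DP} gives a polynomial bound in virtually nilpotent groups. The survey \cite{DFP} asks whether separability of subgroups distinguishes these groups from the other virtually polycyclic groups, and which subgroups of the latter can be separated with polynomial growth.

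This article shows that the polynomial bound of \cite{DP} singles out virtually nilpotent groups among \emph{all} finitely generated groups. Thus $\Sub_{G,S}$ satisfies the analogue of Gromov's theorem on word growth \cite{Gromov}. In the statements, $f\preceq g$ means that $f(n)\le Cg(Cn)$ for some constant $C$ and all $n$, and $f\approx g$ means that $f\preceq g\preceq f$. We allow $\Sub_{G,S}$ to take the value $\infty$, so no separability hypothesis is needed.

\begin{thm}\label{main}
Let $G$ be a group with a finite generating subset $S$. Then $\Sub_{G,S}(n)\preceq n^k$ for some $k\in\N$ if and only if $G$ is virtually nilpotent.

Moreover, there is a non-decreasing function $\varphi$, independent of $G$, with $\log\varphi(n)/\log n\to\infty$, such that $\Sub_{G,S}\preceq\varphi$ already implies that $G$ is virtually nilpotent.
\end{thm}

The gap can be made explicit in terms of diameters of simple groups. For a finite group $T$, let $\diam(T)$ be the largest diameter of a connected Cayley graph of $T$. An \emph{upper composition factor} of $G$ is a composition factor of a finite quotient of $G$.

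\begin{thm}\label{gap}
Let $G$ be a group with a finite generating subset $S$. Suppose there are constants $C>0$ and $\theta\ge1$ such that $\diam(T)\le C(\log|T|)^\theta$ for every upper composition factor $T$ of Lie type. If
$$\Sub_{G,S}(n)\preceq\exp(n^\beta)\quad\text{for some }\beta<\frac1{1+\theta},$$
then $G$ is virtually nilpotent.
\end{thm}

No condition is placed on alternating composition factors. If only finitely many groups of Lie type occur, we may take $\theta=1$, and every $\beta<1/2$ is allowed. This is the threshold in the strong form of Grigorchuk's gap conjecture for word growth. If the groups of Lie type that occur have bounded rank, then the hypothesis holds for some $\theta$ by \cite{BGT,PS}. Babai's conjecture \cite{BS} asserts that one $\theta$ works for all simple groups, so it implies a gap $\exp(n^\beta)$ for all finitely generated groups. We do not obtain that last statement unconditionally.

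For the classical families of groups we find the optimal gap.

\begin{thm}\label{exp}
Let $G$ be a group with a finite generating subset $S$, and suppose that $G$ is not virtually nilpotent. If $G$ is linear or elementary amenable, then $2^n\preceq\Sub_{G,S}(n)$. If $G$ is virtually polycyclic, then $\Sub_{G,S}(n)\approx2^n$.
\end{thm}

The next result answers the question of \cite{DFP} about a fixed subgroup. We write $H_G$ for the normal core of $H$ in $G$. For $H=1$ the bounds are known; see \cite{BR,DFP,DM}.

\begin{thm}\label{fixed}
Let $G$ be a virtually polycyclic group with a finite generating subset $S$, and let $H$ be a proper subgroup. There is a $k\in\N$ with the following property. If $G/H_G$ is virtually nilpotent, then $\Farb_{G,H,S}(n)\preceq(\log n)^k$. Otherwise, $n\preceq\Farb_{G,H,S}(n)\preceq n^k$.
\end{thm}

The proofs of Theorems \ref{main} and \ref{gap} use a bound on $\Sub_{G,S}$ in two ways. First, a large non-abelian chief factor produces two subgroups with short generators that no small quotient can tell apart. This reduces the problem to groups whose finite quotients are solvable. Second, the chain of subgroups that builds up a normal closure stabilizes quickly in any small quotient, and the bound on $\Sub_{G,S}$ carries this stabilization back to $G$. It follows that the derived series of $G$ has short generators, and we show that it must then terminate.

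The chain argument goes back to Milnor \cite{Milnor}. Inside finite groups, it was combined with the derived series by Eberhard, Maini, Sabatini and Tracey \cite[\S3]{EMST}, who built on Wilson \cite{Wilson} and showed that Babai's conjecture implies Grigorchuk's conjecture for residually finite groups. Guo \cite{Guo}, following an argument of Eberhard, used a related reduction to solvable quotients for groups whose finite quotients have large diameter. The hypotheses in those papers concern word growth and diameters, whereas we assume nothing about word growth. We close with an example and some open questions.

\section{Background and notation}

All generating subsets are finite and symmetric. We write $\|g\|_S$ for word length and $B_S(n)$ for the ball of radius $n$. The \emph{norm} $\|H\|_S$ of a finitely generated subgroup is the least $n$ such that $H\cap B_S(n)$ generates $H$. The normal closure of $X$ is $\ncl X$, the derived series is $G^{(j)}$, and the derived length is $\dl(G)$. The subgroup generated by the $q$-th powers is $G^q$. The letter $C$ denotes a constant whose value may change from line to line.

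\paragraph{Effective separability}
For $g\in G\setminus H$, let $\D_G(H,g)$ be the least index of a normal subgroup $K\nsub G$ with $g\notin HK$, or $\infty$ if no such subgroup has finite index. Following \cite{DP}, we put
\begin{align*}
\Farb_{G,H,S}(n)&=\max\{\D_G(H,g)\mid g\notin H,\ \|g\|_S\le n\},\\
\Sub_{G,S}(n)&=\max\{\D_G(H,g)\mid g\notin H,\ \|g\|_S\le n,\ \|H\|_S\le n\},
\end{align*}
where the maximum of the empty set is $1$. Up to $\approx$, these functions do not depend on $S$. Restricting homomorphisms shows that
\begin{equation}\label{subgroup}
\Sub_{L,S'}\preceq\Sub_{G,S}\quad\text{whenever }L=\langle S'\rangle\le G.
\end{equation}
We mostly use the definition in the following form.

\begin{lemma}\label{pair}
Suppose that $H\lneq L\le G$ both have norm at most $n$, and that $\Sub_{G,S}(n)<\infty$. Then $H$ and $L$ have different images in some quotient of $G$ of order at most $\Sub_{G,S}(n)$.
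\end{lemma}
\begin{proof}
Some element of $L\cap B_S(n)$ lies outside $H$. Separate it from $H$.
\end{proof}

We also need Schreier's lemma. If $L=\langle Y\rangle$ acts transitively on a finite set and the Schreier graph has diameter at most $\Delta$, then a point stabilizer is generated by products of at most $2\Delta+1$ elements of $Y$. In particular, a subgroup of index $k$ in $G$ has norm at most $2k$.

\paragraph{Nilpotent and polycyclic groups}
An \emph{$\mathcal F$-group} is a torsion-free, finitely generated nilpotent group. Let $N$ be one, of Hirsch length $h(N)$. Then $|N/N^q|\le q^{h(N)}$. The isolator $\sqrt K$ of a subgroup $K\le N$ consists of the elements with a positive power in $K$, and is a subgroup containing $K$ with finite index. A proper inclusion between isolators increases the Hirsch length. Every virtually polycyclic group $G$ has normal subgroups $N\le G_1$ such that $N$ is an $\mathcal F$-group, $G_1/N$ is free abelian and $G/G_1$ is finite. See \cite{Segal} for these facts.

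\begin{thm}[{\cite[Theorems 1.1, 1.3 and 5.1]{DP}}]\label{DPthm}
\leavevmode
\begin{enumerate}
\item[(a)] If $N$ is an $\mathcal F$-group, then $\Sub_{N,S}$ is polynomially bounded, and $\Farb_{N,H,S}(n)\preceq(\log n)^{h(N)}$ for each $H\le N$.
\item[(b)] If $G_1=\langle S'\rangle$ is normal of finite index $m$ in $G$, then $\Sub_{G,S}\preceq(\Sub_{G_1,S'})^{m^2}$, and $\Farb_{G,H,S}\preceq(\Farb_{G_1,H\cap G_1,S'})^{m^2}$ for each separable $H\le G$.
\end{enumerate}
\end{thm}

\paragraph{Finite groups}
Let $T$ be a non-abelian finite simple group. We use two estimates.
\begin{enumerate}
\item[(S1)] $|\Out T|=O(\log|T|)$. This follows from the classification; see \cite[Chapter 5]{KL}.
\item[(S2)] For each $\varepsilon>0$ there is a $C_\varepsilon$, independent of $T$, with $\diam(T)\le C_\varepsilon|T|^\varepsilon$ \cite[Corollary 1.4]{BT}.
\end{enumerate}
Let $\delta(T)$ be the smaller of $\diam(T)$ and the least index of a proper subgroup of $T$. Then $T$ has a transitive action on at least two points whose Schreier graph has diameter at most $\delta(T)$ for every generating subset.

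For finite solvable groups we use the following standard results.
\begin{enumerate}
\item[(R1)] A solvable subgroup of $\GL_a(p)$ has derived length $O(\log(a+1))$, uniformly in $p$ \cite{Newman}.
\item[(R2)] A primitive solvable group $L\le\GL_m(p)$ has normal subgroups $A\le F\le E$ such that $A$, $F/A$ and $L/E$ are abelian and $E/F$ embeds in $\prod_i\Sp_{2a_i}(r_i)$, where $\prod_ir_i^{a_i}$ divides $m$ \cite{Sup}. By (R1), for each $\varepsilon>0$ we therefore have $\dl(L)\le\varepsilon\log_2m+C_\varepsilon$.
\item[(R3)] An irreducible solvable group $L\le\GL_m(p)$ has order at most $p^{9m/4}$ (P\'alfy and Wolf; see \cite{MW}).
\item[(R4)] If $Q$ is solvable, with Fitting subgroup $F(Q)$ and Frattini subgroup $\Phi(Q)$, then $F(Q)/\Phi(Q)$ is a product of complemented minimal normal subgroups of $Q/\Phi(Q)$, and its centralizer in $Q$ is $F(Q)$ (Gasch\"utz; see \cite{MW}).
\end{enumerate}
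Finally, let $L$ act irreducibly on $V=\mathbb F_p^d$. Choose a decomposition $V=V_1\oplus\dots\oplus V_k$ whose summands are permuted by $L$, with $k\ge1$ maximal. Then $L$ permutes the summands transitively, and the stabilizer of $V_1$ induces a primitive linear group $L_1$ on $V_1$. We call this a \emph{primitive decomposition}.

\section{Norms of Normal Subgroups and Applications}

Throughout this section, $G$ is generated by $S$. The first proposition turns a bound on $\Sub_{G,S}$ into short generators for normal subgroups of $G$.

\begin{prop}\label{closure}
Let $X\subseteq B_S(m)$, and let $\ell\ge0$ be an integer such that $\Sub_{G,S}(m+2\ell+2)<2^{\ell+1}$. Then $\ncl X$ is finitely generated and $\|\ncl X\|_S\le m+2\ell$.
\end{prop}
\begin{proof}
Put $H_r=\langle wxw^{-1}\mid x\in X,\ w\in B_S(r)\rangle$, so that $\|H_r\|_S\le m+2r$. Let $\pi$ be any homomorphism defined on $G$. If $\pi(H_r)=\pi(H_{r+1})$, then $\pi(S)$ normalizes $\pi(H_r)$, and hence $\pi(H_t)=\pi(\ncl X)$ for all $t\ge r$.

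Suppose that $H_\ell\ne H_{\ell+1}$. Lemma \ref{pair} gives a quotient $\pi\colon G\to Q$ with $|Q|<2^{\ell+1}$ and $\pi(H_\ell)\ne\pi(H_{\ell+1})$. By the previous paragraph, all the inclusions
$$\pi(H_0)\le\pi(H_1)\le\dots\le\pi(H_{\ell+1})$$
are proper. Then $|Q|\ge2^{\ell+1}$, a contradiction. So $H_\ell=H_{\ell+1}$, and taking $\pi$ to be the identity gives $H_\ell=\ncl X$.
\end{proof}

Part (c) of the next corollary is essentially \cite[Lemma 3.3]{EMST}.

\begin{cor}\label{derived}
\leavevmode
\begin{enumerate}
\item[(a)] If $2^n\not\preceq\Sub_{G,S}(n)$, then the normal closure of each finite subset of $G$ is finitely generated.
\item[(b)] If $\Sub_{G,S}(n)\preceq\exp(n^\beta)$ with $0<\beta<1$, then there is a $C$ such that $\|\ncl X\|_S\le m+Cm^\beta$ for all $m\ge1$ and $X\subseteq B_S(m)$, and $\|G^{(j)}\|_S\le C4^j$ for all $j$.
\item[(c)] If $G$ is finite, then $\|G^{(j)}\|_S\le4^j(1+\log_2|G|)$ for all $j$.
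\end{enumerate}
\end{cor}
\begin{proof}
(a) If for some $m$ no $\ell$ satisfies the hypothesis of Proposition \ref{closure}, then $\Sub_{G,S}((m+4)n)\ge2^n$ for all $n\ge1$.

(b) Choose $A$ with $\log_2\Sub_{G,S}(n)\le An^\beta$ for all $n\ge1$, and then $B$ with $A(2B+3)^\beta\le B$. The proposition applies with $\ell=\lfloor Bm^\beta\rfloor$, which proves the first bound.

The commutators of a generating subset of $G^{(j)}$ have normal closure $G^{(j+1)}$ in $G$. Therefore $\|G^{(j)}\|_S\le b_j$, where $b_0=1$ and $b_{j+1}=4b_j+2B(4b_j)^\beta$. Since $b_j\ge4^j$, we have
$$\frac{b_{j+1}}{4b_j}\le1+2B\,4^{(j+1)(\beta-1)}.$$
The product of the right-hand sides converges, so $b_j\le C4^j$.

(c) The proposition applies with $\ell=\lfloor\log_2|G|\rfloor$ for every $m$. Hence $\|G^{(j+1)}\|_S+\ell\le4(\|G^{(j)}\|_S+\ell)$.
\end{proof}

We next bound the finite quotients that have a unique minimal normal subgroup.

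\begin{lemma}\label{monolith}
Let $\rho\colon G\to Q$ be a finite quotient with a unique minimal normal subgroup $M$. Let $Q_1\le Q$ have index $k$, and put $L=\rho^{-1}(Q_1)$. Suppose that $Q_1$ acts on a set $\Omega$ with $|\Omega|\ge2$, and that $M\cap Q_1$ is transitive on $\Omega$. If the Schreier graph of $\Omega$ for the generating subset $\rho(L\cap B_S(2k))$ has diameter at most $\Delta\in\N$, then
$$|Q|\le\Sub_{G,S}(6k\Delta).$$
\end{lemma}
\begin{proof}
We may assume that the right-hand side is finite. Let $U\lneq L$ be a point stabilizer. By Schreier's lemma, $\|L\|_S\le2k$ and $\|U\|_S\le2k(2\Delta+1)\le6k\Delta$. Lemma \ref{pair} gives a normal subgroup $K$ of index at most $\Sub_{G,S}(6k\Delta)$ with $UK\ne LK$.

Suppose that $\rho(K)\ne1$. Then $\rho(K)\ge M$, and $\rho(K\cap L)=\rho(K)\cap Q_1$ is transitive on $\Omega$. This gives $L=U(K\cap L)$ and $LK=UK$, which is false. Hence $K\le\ker\rho$ and $|Q|\le[G:K]$.
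\end{proof}

An \emph{upper chief factor} of $G$ is a chief factor $A/B$ with $[G:B]<\infty$. If it is non-abelian, then it is isomorphic to $T^k$ for a non-abelian finite simple group $T$. We put
$$\nu(T,k)=6k\,|\Out T|\,\delta(T).$$

\begin{prop}\label{nonabelian}
If $T^k$ is a non-abelian upper chief factor of $G$, then $|T|^k\le\Sub_{G,S}(\nu(T,k))$.
\end{prop}
\begin{proof}
Write the factor as $A/B$, and let $Q=G/C_G(A/B)$. The image $M=T_1\times\dots\times T_k$ of $A$ in $Q$ is a minimal normal subgroup with trivial centralizer, so it is the only one. The subgroup $Q_1=T_1\times C_Q(T_1)$ contains $M$ and has index at most $k|\Out T|$ in $Q$. Let it act, through its projection to $T_1$, on a transitive $T$-set whose Schreier graphs have diameter at most $\delta(T)$. Now apply Lemma \ref{monolith}.
\end{proof}

The rest of the section treats groups whose finite quotients are solvable. The aim is the following statement.

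\begin{prop}\label{solvable}
Suppose that all finite quotients of $G$ are solvable and that $\Sub_{G,S}(n)\preceq\exp(n^\beta)$ with $0<\beta<1/2$. Then $G$ is solvable.
\end{prop}

For $\beta<1/6$, which is enough for Theorem \ref{main}, the proof is short. If $G^{(j)}\ne1$, then Corollary \ref{derived}(b) and Lemma \ref{pair} give a quotient $Q$ with $Q^{(j)}\ne1$ and $\log_2|Q|\le C4^{j\beta}$. Glasby's bound $\dl(Q)<3\log_2\log_2|Q|+9$ \cite{Glasby} then yields $j\le6\beta j+C$, so $j$ is bounded. To reach $1/2$ we treat small and large primes separately.

\begin{lemma}\label{small}
Under the hypotheses of Proposition \ref{solvable}, for each prime $p$ the group $G$ has only finitely many maximal subgroups of index a power of $p$.
\end{lemma}
\begin{proof}
Fix $\varepsilon>0$ with $(2+2\varepsilon)\beta<1$. Let $U$ be a maximal subgroup of index $p^d$. The primitive solvable group $Q=G/U_G$ has the form $V\rtimes L$, where $V=\mathbb F_p^d$ is the unique minimal normal subgroup. Take a primitive decomposition $V=V_1\oplus\dots\oplus V_k$, and put $m=d/k$.

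The subgroup $Q_1=V\rtimes N_L(V_1)$ has index $k$ in $Q$. It acts affinely on $\Omega=V/(V_2\oplus\dots\oplus V_k)\cong V_1$, inducing the group $R=V_1\rtimes L_1$, and $V$ is transitive on $\Omega$. Since $V_1$ is a self-centralizing minimal normal subgroup of $R$, it is the last non-trivial term $R^{(j)}$ of the derived series. By (R2) and (R3),
$$4^j\le4^{\dl(L_1)}\le Cm^{2\varepsilon}\quad\text{and}\quad\log_2|R|\le Cm,$$
where the constants depend only on $p$ and $\varepsilon$.

Corollary \ref{derived}(c) now shows that, for any generating subset of $R$, the space $V_1$ has a basis of elements of length at most $Cm^{1+2\varepsilon}$. Each vector is a sum of at most $pm$ basis vectors, so the Schreier graph of $\Omega$ has diameter at most $Cm^{2+2\varepsilon}$. As $km^{2+2\varepsilon}\le d^{2+2\varepsilon}$, Lemma \ref{monolith} gives
$$d\le\log_2|Q|\le Cd^{(2+2\varepsilon)\beta}.$$
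Thus $d$ is bounded, and a finitely generated group has only finitely many subgroups of each index.
\end{proof}

\begin{lemma}\label{large}
For each $\varepsilon>0$ there are constants $P$ and $C$ such that
$$\dl(Q)\le(1+\varepsilon)\log_2\log_2|Q|+C$$
for every non-trivial finite solvable group $Q$ whose order has no prime divisor $p\le P$.
\end{lemma}
\begin{proof}
Put $\ell=\log_2|Q|$. The Fitting subgroup has class at most $\ell$, and hence derived length at most $\log_2\ell+2$. It is the intersection of the centralizers of the chief factors. So it suffices to show that $\dl(L)\le\varepsilon\log_2\ell+C$ for the irreducible group $L\le\GL_d(p)$ induced on a chief factor. Note that $d\le\ell$.

Take a primitive decomposition with $k$ summands, and let $\Pi$ be the transitive group that $L$ induces on them. Then $\dl(L)\le\dl(L_1)+\dl(\Pi)$, and (R2) gives $\dl(L_1)\le\frac\varepsilon2\log_2\ell+C$.

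The group $\Pi$ embeds in an iterated wreath product of primitive groups $\Pi_i$, which are sections of $\Pi$ and whose degrees have product $k$. Each $\Pi_i$ is an affine group of degree $r_i^{a_i}$, for a prime $r_i>P$. By (R1), $\dl(\Pi_i)\le C_0a_i$ for an absolute constant $C_0$. Therefore
$$\dl(\Pi)\le C_0\sum_ia_i\le C_0\frac{\log_2\ell}{\log_2P},$$
and this is at most $\frac\varepsilon2\log_2\ell$ when $P$ is large.
\end{proof}

\begin{proof}[Proof of Proposition \ref{solvable}]
Fix $\varepsilon>0$ with $2\beta(1+\varepsilon)<1$, and take $P$ from Lemma \ref{large}. Let $G_0$ be the intersection of all maximal subgroups of $G$ whose index is a power of a prime $p\le P$. It is normal, and it has finite index by Lemma \ref{small}. It suffices to prove that $G_0$ is solvable. By \eqref{subgroup}, Corollary \ref{derived}(b) applies to $G_0$, and we measure norms with a generating subset of $G_0$.

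\emph{Step 1: for $p\le P$, every finite quotient of $G_0$ has a normal $p$-complement.}
Let $Q$ be a finite quotient of $G$, and put $\bar Q=Q/O_{p'}(Q)$, so that $F(\bar Q)$ is a $p$-group. By (R4), $F(\bar Q)/\Phi(\bar Q)$ is a product of minimal normal subgroups $W$ of $\bar Q/\Phi(\bar Q)$, each complemented by a maximal subgroup of $p$-power index. The image of $G_0$ is a normal subgroup contained in this complement, so it centralizes $W$. By (R4) again, the image of $G_0$ in $\bar Q$ lies in $F(\bar Q)$. Hence its image in $Q$ has a normal $p$-complement. Every finite quotient of $G_0$ is a quotient of such an image.

\emph{Step 2: for some $j$, the image of $G_0^{(j)}$ in every finite quotient of $G_0$ has order prime to all $p\le P$.}
Suppose that some such image has order divisible by a prime $p\le P$. By Step 1, $G_0^{(j)}$ has a non-trivial finite $p$-quotient. Let $Y$ be a generating subset of $G_0^{(j)}$ whose elements have length at most $C4^j$. Let $H$ be the normal closure in $G_0$ of the elements $y^p$ and $[y,y']$, for $y,y'\in Y$. Then $G_0^{(j)}/H$ is a non-trivial elementary abelian $p$-group, and $\|H\|\le C4^j$ by Corollary \ref{derived}(b).

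Lemma \ref{pair} gives a quotient $R$ of $G_0$ with $\log_2|R|\le C4^{j\beta}$ in which $H$ and $G_0^{(j)}$ have different images. Thus $p$ divides $|R^{(j)}|$. By Step 1, $R/O_{p'}(R)$ is a $p$-group whose $j$-th derived subgroup is non-trivial. Its class is at least $2^j$, so $2^j\le\log_2|R|\le C4^{j\beta}$. Since $\beta<1/2$, this bounds $j$.

\emph{Step 3.}
Fix $j$ as in Step 2, and suppose that $G_0^{(j+i)}\ne1$. Lemma \ref{pair} gives a quotient $R$ of $G_0$ with $R^{(j+i)}\ne1$ and $\log_2|R|\le C4^{i\beta}$. Applying Lemma \ref{large} to $R^{(j)}$, we get
$$i<\dl(R^{(j)})\le2\beta(1+\varepsilon)\,i+C.$$
So $i$ is bounded, and $G_0$ is solvable.
\end{proof}

\section{Intersections in Polycyclic Groups}

In Lemmas \ref{distortion} to \ref{extension}, the group $G$ has a normal $\mathcal F$-subgroup $N$ which is the kernel of an epimorphism $\alpha\colon G\to\Z^k$. We write $\|\cdot\|_N$ for norms with respect to a fixed generating subset of $N$, and $|\cdot|$ for the $\ell^1$-norm on $\Z^k$. The set $S$ consists of the generators of $N$ together with lifts $t_i^{\pm1}$ of the standard basis and their inverses. Constants depend only on these data.

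\begin{lemma}\label{distortion}
For $z\in N$ we have $\|z\|_N\le C^{\|z\|_S}$. If moreover $z=s_1\cdots s_t$ with $s_i\in S$, and $|\alpha(s_1\cdots s_i)|\le R$ for all $i$, where $R\ge1$, then $\|z\|_N\le tC^R$.
\end{lemma}
\begin{proof}
Conjugation by an element of $S$ multiplies $\|\cdot\|_N$ by at most a constant. Take a word of length $n$ that represents $z$, and collect the letters $t_i^{\pm1}$. This writes $z$ as a product of at most $n+n^2$ conjugates, by words of length at most $n$, of generators of $N$ and of commutators $[t_i^{\pm1},t_j^{\pm1}]$. The first bound follows.

For the second, choose $u_i\in B_S(R)$ with $\alpha(u_i)=\alpha(s_1\cdots s_i)$ and $u_0=u_t=1$. Then $z$ is the product of the elements $u_{i-1}s_iu_i^{-1}\in N\cap B_S(2R+1)$.
\end{proof}

\begin{lemma}\label{overgroup}
There is a constant $c$ with the following property. If $K\le L\le N$, the index $[L:K]$ is finite, and $\|K\|_N\le R$ with $R\ge2$, then $\|L\|_N\le R^c$.
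\end{lemma}
\begin{proof}
Embed $N$ in a group of integral unitriangular matrices. Subgroups of finitely generated nilpotent groups are polynomially distorted, so the word norm of an element of $N$ and the size of its entries are each bounded by a polynomial in the other.

The rational Mal'cev completion $K^\Q$ contains $L$. The factors of its lower central series are spanned by iterated commutators of the generators of $K$. Choosing bases among these, we get a Mal'cev basis $y_1,\dots,y_r$ of $K^\Q$ with $y_i\in K$ and $\|y_i\|_N\le CR$.

Every element of $K^\Q$ has the form $y_1^{e_1}\cdots y_r^{e_r}u$ with $u\in K$ and $e_i\in\Q\cap[0,1)$. Indeed, right multiplication by an integral power of $y_1$ brings the first coordinate into $[0,1)$, and we continue by induction in the subgroup where that coordinate vanishes. Hence $L$ is generated by $K$ and by elements of $N$ of the form $y_1^{e_1}\cdots y_r^{e_r}$. The finite expansion $y^e=\sum_j\binom ej(y-1)^j$ bounds their entries by a polynomial in $R$.
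\end{proof}

\begin{prop}\label{intersection}
If $H\le G$ and $\|H\|_S\le n$ with $n\ge1$, then $\|H\cap N\|_N\le C^n$.
\end{prop}
\begin{proof}
Let $X=H\cap B_S(n)$. Choose $x_1,\dots,x_s\in X$ whose images form a basis of the rational span of $\alpha(H)$. For each $x\in X$, Cramer's rule gives a relation
$$a\,\alpha(x)+\sum_ia_i\,\alpha(x_i)=0$$
with integers of absolute value at most $n^k$ and with $a\ne0$.

The Steinitz lemma \cite{GS} states that vectors of norm at most $n$ in $\mathbb R^k$ with sum zero can be ordered so that all partial sums have norm at most $kn$. Apply it to the $|a|+\sum|a_i|$ vectors in this relation. Multiplying the corresponding elements $x^{\pm1}$ and $x_i^{\pm1}$ in that order gives an element $y_x\in H\cap N$. Lemma \ref{distortion}, with $R=(k+1)n$, shows that $\|y_x\|_N\le C^n$.

Let $Y$ consist of the $y_x$ and the commutators of elements of $X$, and let $K$ be the normal closure of $Y$ in $H$. Then $H/K$ is a finitely generated abelian group of rank at most $s$ that maps onto $\alpha(H)\cong\Z^s$. So $K$ has finite index in $H\cap N$.

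Let $K_r$ be generated by the conjugates of $Y$ by products of at most $r$ elements of $X$. For some $r\le h(N)$ we have $\sqrt{K_r}=\sqrt{K_{r+1}}$. This subgroup is then normalized by $H$, so it contains $K$. Thus $K_r$ has finite index in $H\cap N$. Since $\|K_r\|_N\le C^n$, Lemma \ref{overgroup} completes the proof.
\end{proof}

\begin{lemma}\label{extension}
Let $H\le G$ and $z\in N\setminus H$. If $\|H\|_S\le n$ and $\D_N(H\cap N,z)\le m$, where $m,n\ge2$, then $\D_G(H,z)\le(mn)^C$.
\end{lemma}
\begin{proof}
With $q=\D_N(H\cap N,z)$ we have $z\notin(H\cap N)N^q=HN^q\cap N$. Pass to $\bar G=G/N^q$, so that $\bar z\notin\bar H$. The subgroup $F=N/N^q$ has order $f\le m^{h(N)}$ and contains the derived subgroup of $\bar G$. Every element of $\bar G$ therefore has at most $f$ conjugates, and the center has index at most $f^{|S|}$. The torsion of the center lies in $F$, so there is a central subgroup $Z\cong\Z^k$ of index at most $f^{|S|+1}$.

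Let $\tau$ be the order of the torsion subgroup of $\Z^k/\alpha(H)$. It divides a non-zero minor of a matrix of generators of $\alpha(H)$, so $\tau\le n^k$. We claim that $\bar z\notin\bar HZ^{\tau f}$.

Suppose that $\bar z=hu^{\tau f}$ with $h\in\bar H$ and $u\in Z$. Then $\alpha(u)$ is torsion modulo $\alpha(H)$, so $u^\tau=h'y$ with $h'\in\bar H$ and $y\in F$. As $u$ is central, $h'$ and $y$ commute, and $u^{\tau f}=(h')^f\in\bar H$. This gives $\bar z\in\bar H$, a contradiction. Hence $\D_G(H,z)\le f^{|S|+1}(\tau f)^k$.
\end{proof}

The lower bounds come from short elements in deep power subgroups.

\begin{lemma}\label{pigeon}
Let $G=\langle S\rangle$ be virtually polycyclic but not virtually nilpotent, and let $N$ be a normal $\mathcal F$-subgroup with $G/N$ virtually abelian. There is a $C$ such that for each $q\ge2$, the subgroup $N^q$ contains an element $a\ne1$ with $\|a\|_S\le C\log q$.
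\end{lemma}
\begin{proof}
By Wolf's theorem \cite{Wolf}, $|B_S(r)|\ge\lambda^r$ for some $\lambda>1$. The image of $B_S(r)$ in $G/N^q$ has at most $Cr^kq^{h(N)}$ elements, where $k$ is the Hirsch length of $G/N$. When $r$ is a sufficiently large multiple of $\log q$, two distinct elements of $B_S(r)$ have the same image. Let $a$ be their quotient.
\end{proof}

\section{Proof of the main results}

\paragraph{Exponential growth}
We begin with Theorem \ref{exp}, since its solvable case is needed for the general theorems.

\begin{proof}[Proof of Theorem \ref{exp}]
First let $G$ be virtually polycyclic. Lemma \ref{pigeon} with $q=2^j$ gives a non-trivial $a\in N^{2^j}$ of length at most $Cj$. It has infinite order, so $a\notin\langle a^2\rangle$. In a finite quotient $\pi$ that separates $a$ from $\langle a^2\rangle$, the element $\pi(a)\in\pi(N)^{2^j}$ has even order. The Sylow $2$-subgroup of the nilpotent group $\pi(N)$ must then have exponent greater than $2^j$. Hence $\Sub_{G,S}(Cj)\ge2^j$.

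For the upper bound, Theorem \ref{DPthm}(b) lets us assume that $G/N\cong\Z^k$. Let $H$ and $g\notin H$ have norm at most $n$, and put $L=\langle H,g\rangle$. If $\alpha(g)\notin\alpha(H)$, then Theorem \ref{DPthm}(a), applied to $\Z^k$, bounds $\D_G(H,g)$ by a polynomial in $n$.

Otherwise $H\cap N\lneq L\cap N$, and both subgroups have $N$-norm at most $C^n$ by Proposition \ref{intersection}. Choose $z\in(L\cap N)\setminus H$ with $\|z\|_N\le C^n$. Theorem \ref{DPthm}(a) gives $\D_N(H\cap N,z)\le C^n$, and then Lemma \ref{extension} gives $\D_G(H,z)\le C^n$. A quotient that separates $z\in L$ from $H$ also separates $g$ from $H$. Thus $\Sub_{G,S}(n)\approx2^n$.

Now let $G$ be linear or elementary amenable, and suppose that $2^n\not\preceq\Sub_{G,S}(n)$. By the lower bound just proved, it suffices to show that $G$ is virtually polycyclic. By \eqref{subgroup} and Corollary \ref{derived}(a), $G$ has the following property:
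\begin{center}
(M)\quad in each finitely generated subgroup, normal closures\\ of finite subsets are finitely generated.
\end{center}
This property passes to subgroups and quotients, and it fails in non-abelian free groups. If $G$ is linear, the Tits alternative \cite{Tits} therefore makes it virtually solvable. So we may assume that $G$ is elementary amenable.

We show that a finitely generated elementary amenable group with (M) is virtually polycyclic, by induction on its level in Chou's hierarchy \cite{Chou}. Finite and abelian groups form the base case. Any other finitely generated group $G$ in the class has a normal subgroup $K$ such that $K$ and $G/K$ have lower level. By induction $G/K$ is virtually polycyclic, and hence finitely presented. So $K$ is the normal closure of a finite set, and it is finitely generated by (M). By induction $K$ is virtually polycyclic, and therefore so is $G$.
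\end{proof}

\paragraph{The characterization and the gap}
Both theorems reduce to the following statement.

\begin{prop}\label{reduction}
Suppose that $\Sub_{G,S}(n)\preceq\exp(n^\beta)$ with $0<\beta<1/2$, and that the non-abelian upper chief factors of $G$ have bounded order. Then $G$ is virtually nilpotent.
\end{prop}
\begin{proof}
The centralizers of these chief factors have bounded index, so their intersection $G_0$ is a normal subgroup of finite index. Suppose that $G_0/K$ is finite and not solvable. After passing to a core, we may assume that $K\nsub G$. Then $G$ has a non-abelian chief factor $A/B$ with $K\le B<A\le G_0$. This is impossible, because $G_0$ centralizes $A/B$.

Hence all finite quotients of $G_0$ are solvable. By \eqref{subgroup} and Proposition \ref{solvable}, $G_0$ is solvable. So $G$ is elementary amenable, and it is virtually nilpotent by Theorem \ref{exp}.
\end{proof}

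\begin{proof}[Proof of Theorem \ref{main}]
Virtually nilpotent groups satisfy a polynomial bound by Theorem \ref{DPthm}. It remains to construct $\varphi$, since every polynomial will then be $\preceq\varphi$.

By (S1) and (S2), for each $\varepsilon>0$ we have $\nu(T,k)\le C_\varepsilon(|T|^k)^\varepsilon$ for all $T$ and $k$. Define
$$\psi(n)=\min\{|T|^k\mid\nu(T,k)\ge\sqrt n\},\qquad\varphi(n)=\min\{\psi(n)^{1/2},\exp(n^{1/3})\},$$
where $T$ runs over the non-abelian finite simple groups and $k$ over the positive integers. These functions are non-decreasing. Since $\psi(n)\ge(\sqrt n/C_\varepsilon)^{1/\varepsilon}$ for every $\varepsilon$, we have $\log\varphi(n)/\log n\to\infty$.

Suppose that $\Sub_{G,S}(n)\le A\varphi(An)$ for all $n$, with $A\in\N$. Let $T^k$ be a non-abelian upper chief factor, and put $x=|T|^k$ and $\nu=\nu(T,k)$. If $\nu<A$, then Proposition \ref{nonabelian} gives $x\le\Sub_{G,S}(A)$. If $\nu\ge A$, then $\nu\ge\sqrt{A\nu}$, so $\psi(A\nu)\le x$. In this case Proposition \ref{nonabelian} gives $x\le Ax^{1/2}$. Either way $x$ is bounded, and Proposition \ref{reduction} applies with $\beta=1/3$.
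\end{proof}

\begin{proof}[Proof of Theorem \ref{gap}]
We may assume that $\beta>0$. We have $\delta(A_m)\le m\le\log_2|A_m|$ for $m\ge5$, and there are finitely many sporadic groups. So $\delta(T)\le C(\log|T|)^\theta$ for every non-abelian upper composition factor $T$.

Let $T^k$ be a non-abelian upper chief factor, of order $x$. By (S1),
$$\nu(T,k)\le Ck(\log|T|)^{1+\theta}\le C(\log x)^{1+\theta}.$$
Proposition \ref{nonabelian} now gives $\log x\le C(\log x)^{\beta(1+\theta)}$, so $x$ is bounded. Since $\beta<1/2$, Proposition \ref{reduction} applies.
\end{proof}

\paragraph{A fixed subgroup}

\begin{proof}[Proof of Theorem \ref{fixed}]
Passing to $G/H_G$ does not change $\Farb_{G,H,S}$, so we assume that $H_G=1$. If $G$ is virtually nilpotent, we are done by Theorem \ref{DPthm}. Suppose that it is not.

For the upper bound, Theorem \ref{DPthm}(b) reduces us to an arbitrary subgroup $H$ of a group with $G/N$ free abelian. Let $g\in B_S(n)\setminus H$. If $\alpha(g)\notin\alpha(H)$, we separate in $G/N$. Otherwise, since subgroups of $G/N$ are undistorted, there is an $h\in H$ with $\alpha(h)=\alpha(g)$ and $\|h\|_S\le Cn$. Then $z=h^{-1}g$ lies in $N\setminus H$, and $\|z\|_N\le C^n$ by Lemma \ref{distortion}. Theorem \ref{DPthm}(a) gives $\D_N(H\cap N,z)\le Cn^{h(N)}$. By Lemma \ref{extension}, $\D_G(H,g)=\D_G(H,z)$ is bounded by a polynomial in $n$.

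For the lower bound, return to the original group, take $N$ as in Lemma \ref{pigeon}, and let $I$ be the isolator of $H\cap N$ in $N$. Comparing Hirsch lengths shows that the core $I_G$ is the intersection of finitely many conjugates $xIx^{-1}$, say for $x\in E$. Since $H\cap I_G$ has finite index in $I_G$, the subgroup $H$ contains $(I_G)^e$ for some $e\ge1$. This subgroup is normal in $G$, so it is trivial. As $N$ is torsion-free, $I_G=1$.

Now apply Lemma \ref{pigeon} with $q=\lcm(1,\dots,m)\le3^m$. We get a non-trivial $a\in N$ of length at most $Cm$ that is trivial in every quotient of order at most $m$. For some $x\in E$ we have $x^{-1}ax\notin H$, and $\D_G(H,x^{-1}ax)>m$. Hence $n\preceq\Farb_{G,H,S}(n)$.
\end{proof}

\section{Open questions}

\paragraph{The size of the gap}
By Theorem \ref{exp}, no gap can extend beyond exponential growth. Faster growth does occur among subgroup separable groups.

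\begin{Ex}
Let $F$ be a non-abelian free group of finite rank. We show that $\Sub_{F,S}(n)\approx2^{2^n}$.

For a prime $p\ge5$, map a free group of rank three onto $\operatorname{Sym}(\mathbb F_p)$ using $x\mapsto x+1$, $x\mapsto2x$ and the transposition $(0\ 1)$. Binary expansions show that the Schreier graph has diameter $O(\log p)$. Lemma \ref{monolith} and \eqref{subgroup} give $\Sub_{F,S}(C\log p)\ge p!$, and the lower bound follows from Bertrand's postulate.

Conversely, let $H$ and $g\notin H$ have norm at most $n$. The Stallings graph of $H$, with a path for $g$ attached and folded, has at most $C^n$ vertices. Complete it to a finite cover on the same vertices. In the resulting action $H$ fixes the base point and $g$ does not, so $\D_F(H,g)\le(C^n)!$.
\end{Ex}

We know of no group whose growth lies strictly between polynomial and exponential.

\begin{ques}
Is $2^n\preceq\Sub_{G,S}(n)$ for every finitely generated group that is not virtually nilpotent?
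\end{ques}

A first step would be to remove the diameter hypothesis from Theorem \ref{gap}, for some fixed $\beta>0$. The proof needs only one non-trivial transitive action of each classical group whose Schreier graphs have diameter polylogarithmic in the order of the group.

\paragraph{Bounds along a subsequence}
The lower bounds in Theorem \ref{exp} hold for all $n$. Theorems \ref{main} and \ref{gap} only show that $\Sub_{G,S}(n)$ is large for infinitely many $n$, because the non-abelian chief factors may be sparse.

\begin{ques}
Suppose that $\Sub_{G,S}(n)\le n^k$ for a fixed $k$ and infinitely many $n$. Must $G$ be virtually nilpotent?
\end{ques}

\begin{thebibliography}{99}

\bibitem{BS} L.~Babai and \'A.~Seress. On the diameter of permutation groups. {\em European J. Combin.}, 13:231--243, 1992.

\bibitem{BR} K.~Bou-Rabee. Quantifying residual finiteness. {\em J. Algebra}, 323:729--737, 2010.

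\bibitem{BM} K.~Bou-Rabee and D.~B. McReynolds. Asymptotic growth and least common multiples in groups. {\em Bull. Lond. Math. Soc.}, 43:1059--1068, 2011.

\bibitem{BGT} E.~Breuillard, B.~Green, and T.~Tao. Approximate subgroups of linear groups. {\em Geom. Funct. Anal.}, 21:774--819, 2011.

\bibitem{BT} E.~Breuillard and M.~Tointon. Nilprogressions and groups with moderate growth. {\em Adv. Math.}, 289:1008--1055, 2016.

\bibitem{Chou} C.~Chou. Elementary amenable groups. {\em Illinois J. Math.}, 24:396--407, 1980.

\bibitem{DFP} J.~Der\'e, M.~Ferov, and M.~Pengitore. Survey on effective separability. arXiv:2201.13327.

\bibitem{DM} J.~Der\'e and J.~Matthys. Residual finiteness growth in minimax groups. arXiv:2510.21387.

\bibitem{DMV} J.~Der\'e, J.~Matthys, and L.~Vandeputte. Residual finiteness growth in virtually nilpotent groups. arXiv:2512.16585.

\bibitem{DP} J.~Der\'e and M.~Pengitore. Effective subgroup separability of finitely generated nilpotent groups. {\em J. Algebra}, 506:489--508, 2018. arXiv:1711.08091.

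\bibitem{EMST} S.~Eberhard, E.~Maini, L.~Sabatini, and G.~Tracey. Diameter bounds for arbitrary finite groups and applications. arXiv:2604.15303.

\bibitem{Glasby} S.~P. Glasby. The composition and derived lengths of a soluble group. {\em J. Algebra}, 120:406--413, 1989.

\bibitem{GS} V.~S. Grinberg and S.~V. Sevast'yanov. Value of the Steinitz constant. {\em Funct. Anal. Appl.}, 14:125--126, 1980.

\bibitem{Gromov} M.~Gromov. Groups of polynomial growth and expanding maps. {\em Publ. Math. IH\'ES}, 53:53--78, 1981.

\bibitem{Guo} D.~Guo. Uniformly almost flatness and solubility in finitely generated groups. arXiv:2604.16866.

\bibitem{KL} P.~Kleidman and M.~Liebeck. {\em The subgroup structure of the finite classical groups}. Cambridge University Press, 1990.

\bibitem{LMP} L.~Louder, D.~B. McReynolds, and P.~Patel. Zariski closures and subgroup separability. {\em Selecta Math.}, 23:2019--2027, 2017.

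\bibitem{MW} O.~Manz and T.~R. Wolf. {\em Representations of solvable groups}. Cambridge University Press, 1993.

\bibitem{Milnor} J.~Milnor. Growth of finitely generated solvable groups. {\em J. Differential Geom.}, 2:447--449, 1968.

\bibitem{Newman} M.~F. Newman. The soluble length of soluble linear groups. {\em Math. Z.}, 127:59--70, 1972.

\bibitem{PS} L.~Pyber and E.~Szab\'o. Growth in finite simple groups of Lie type. {\em J. Amer. Math. Soc.}, 29:95--146, 2016.

\bibitem{Segal} D.~Segal. {\em Polycyclic groups}. Cambridge University Press, 1983.

\bibitem{Sup} D.~A. Suprunenko. {\em Matrix groups}. American Mathematical Society, 1976.

\bibitem{Tits} J.~Tits. Free subgroups in linear groups. {\em J. Algebra}, 20:250--270, 1972.

\bibitem{Wilson} J.~S. Wilson. The gap in the growth of residually soluble groups. {\em Bull. Lond. Math. Soc.}, 43:576--582, 2011.

\bibitem{Wolf} J.~A. Wolf. Growth of finitely generated solvable groups and curvature of Riemannian manifolds. {\em J. Differential Geom.}, 2:421--446, 1968.

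\end{thebibliography}
\end{document}
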